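\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\pv}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\Om}[2]{\overline\Omega_{#1}\mathsf{#2}}
\newcommand{\eq}[1]{=_{\mathsf{#1}}}
\newcommand{\hole}{{\diamond}}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}

\begin{document}

\title{Decidability of joins with aperiodic semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We prove that membership is undecidable for the join of two
  classical pseudovarieties: \pv A, of finite aperiodic semigroups,
  and \pv{DS}, of finite semigroups whose regular $\mathcal D$-classes
  are subsemigroups. The join remains undecidable when the subgroups
  allowed in \pv{DS} are restricted to any nontrivial pseudovariety of
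  groups. For the pseudovariety \pv{CR} of finite completely regular
  semigroups the outcome is the opposite: if $\pv V\subseteq\pv{CR}$
  has computable pointlike sets, then so does $\pv A\vee\pv V$. In
  particular, $\pv A\vee\pv{CR}$ is decidable.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The join $\pv V\vee\pv W$ of two pseudovarieties of semigroups
consists of the divisors of the products $S\times T$ with $S\in\pv V$
and $T\in\pv W$. It recognizes exactly the Boolean combinations of
languages recognized by \pv V or by~\pv W. This operation does not
preserve decidability of membership. Albert, Baldinger and
Rhodes~\cite{ABR} found a finitely based pseudovariety whose join with
the commutative semigroups is undecidable. Auinger and
Steinberg~\cite{AS} found a decidable pseudovariety of groups whose
join with the pseudovariety \pv A of aperiodic semigroups is
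undecidable. In these examples, one of the two pseudovarieties is
built for the purpose.

For joins of classical pseudovarieties, the published answers that we
know of are all positive. Many concern the pseudovariety \pv G of
groups or the larger pseudovariety \pv{CR} of completely regular
semigroups. Their joins with the pseudovariety \pv J of
$\mathcal J$-trivial semigroups were treated by Almeida, Azevedo and
Zeitoun~\cite{AAZ} and by Steinberg~\cite{St98}, and their joins with
the pseudovariety \pv R of $\mathcal R$-trivial semigroups by Almeida,
Costa and Zeitoun~\cite{ACZ05}. The step from \pv J and \pv R to \pv A
has resisted. Volkov~\cite{Vol} showed that $\pv A\vee\pv G$ is not
finitely based, and Fountain, Gomes and Gould~\cite{FGG} gave a
membership criterion for certain weakly abundant semigroups. To our
knowledge, the literature leaves open the decidability of the join of
\pv A with each term of the chain
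$\pv G\subset\pv{CR}\subset\pv{DS}$, where \pv{DS} consists of the
finite semigroups whose regular $\mathcal D$-classes are
subsemigroups.

This paper locates the boundary of decidability in that chain. Our
main result is that $\pv A\vee\pv{DS}$ is undecidable, although each
of \pv A and \pv{DS} is defined by one pseudoidentity in at most two
variables. The proof uses pairs of pseudowords in which \pv A sees one
sequence of rows and \pv{DS} sees another. The two sequences can be
shifted against each other by one row precisely when a given Turing
machine runs forever. We then prove that $\pv A\vee\pv V$ has
computable pointlike sets whenever $\pv V\subseteq\pv{CR}$ does, and
deduce that $\pv A\vee\pv{CR}$ is decidable.

\section{Preliminaries}
\label{sec:prelims}

We follow the books \cite{Alm95,RS} for the general theory. Let $X$ be
a finite alphabet and \pv S the pseudovariety of all finite
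semigroups. Elements of the free profinite semigroup $\Om XS$ are
called \emph{pseudowords}, and $p_{\pv V}:\Om XS\to\Om XV$ is the
natural projection. We write $u\eq Vv$ for
$p_{\pv V}(u)=p_{\pv V}(v)$. Equality over a join means equality over
both of its terms. Homomorphisms from $X^+$ to finite semigroups are
extended to $\Om XS$ by continuity. The closure of $L\subseteq X^+$ in
$\Om XS$ is denoted $\overline L$, and the set of letters occurring in
$u$, its \emph{content}, is denoted $c(u)$. For a pseudovariety of
groups \pv H, the finite semigroups whose subgroups are in \pv H form
the pseudovariety $\overline{\pv H}$. Recall that a language is
recognized by \pv A if and only if it is star-free, if and only if it
is first-order definable~\cite{Sch,MP}.

We say that languages $L_1,\ldots,L_n$ \emph{meet over} \pv V if there
are $u_i\in\overline{L_i}$ with $u_1\eq V\cdots\eq Vu_n$. By
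compactness, they fail to meet if and only if
$\bigcap_i\psi(L_i)=\emptyset$ for some homomorphism $\psi$ into a
member of~\pv V. Given an onto homomorphism $\varphi:X^+\to S$, with
$S$ finite, a nonempty set $P\subseteq S$ is \emph{\pv V-pointlike} if
the languages $\varphi^{-1}(s)$, $s\in P$, meet over~\pv V. This does
not depend on $\varphi$, and $S\in\pv V$ if and only if all such sets
are singletons. Computing \pv V-pointlike sets is equivalent to
deciding whether given regular languages meet over~\pv
V~\cite{Alm99}.

A homomorphism $\eta$ into a member of \pv V is \emph{exact} for a
finite family of regular languages if, for every element $g$, the
languages $K$ of the family with $g\in\eta(K)$ meet over~\pv V. If \pv
V has computable pointlike sets, then an exact homomorphism can be
computed: search for a separating homomorphism for each subfamily that
does not meet, and take the product.

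The pseudovariety \pv{DS} is defined by
$((xy)^\omega(yx)^\omega(xy)^\omega)^\omega=(xy)^\omega$, and \pv{CR}
by $x^{\omega+1}=x$. Let $\psi:X^+\to T$ be a homomorphism with
$T\in\pv{DS}$. For a nonempty set $B\subseteq X$, let $J_B$ be the
minimum ideal of $\psi(B^+)$, which is completely simple. It is
standard that $\psi(x^\omega)\in J_B$ whenever $c(x)=B$
\cite[Section~8.1]{Alm95}. Hence
\begin{equation}
  \label{eq:DS}
  (x^\omega zx^\omega)^\omega\eq{DS}x^\omega
  \qquad\text{if }c(z)\subseteq c(x).
\end{equation}
If $x$ is a product of more than $|T|$ pseudowords of content $B$,
then two of the partial products have the same image, and so
$\psi(x)\in J_B$. If $T\in\pv{CR}$, then $\psi(x)\in J_B$ for every
$x$ of content~$B$. In either case, complete simplicity gives
\begin{equation}
  \label{eq:loop}
  \psi\bigl((xz)^\omega x\bigr)=\psi\bigl(x(zx)^\omega\bigr)=\psi(x)
  \qquad\text{if }c(z)\subseteq B.
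\end{equation}

Section~\ref{sec:CR} draws on several earlier techniques. The \pv
A-pointlike sets were first computed by Henckell~\cite{Hen}. The
induction in Theorem~\ref{t:align} is the one that Place and
Zeitoun~\cite{PZ} used to reprove his theorem; see also~\cite{vGS}.
Producing pseudoword witnesses along such a computation, by pumping an
idempotent factor, is a technique of Almeida, Costa and
Zeitoun~\cite{ACZ17}. What we add is that the pumping can be done
without changing values over~\pv{CR}. Characteristic sequences come
from the work of Ka\v dourek and Pol\'ak~\cite{KP} on the word problem
for free completely regular semigroups. Almeida and Trotter~\cite{AT}
used them to derive hyperdecidability of \pv{CR}, which includes
computability of pointlike sets, from a strengthening of Ash's
theorem~\cite{Ash}. Theorem~\ref{t:CR} follows their approach and is
essentially known for $\pv H=\pv G$. We include a proof that needs
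only the pointlike sets of~\pv H.

\section{Undecidability of \texorpdfstring{$\pv A\vee\pv{DS}$}{A v DS}}
\label{sec:DS}

Fix a prime $p$, and let $\pv{Ab}_p$ be the pseudovariety of
elementary Abelian $p$-groups. Let $\mathcal M$ be a deterministic
Turing machine with state set $Q$, tape alphabet $\Gamma$, and a tape
that is infinite to the right. It starts on the first square of the
blank tape, never moves left from that square, and halts when no
instruction applies. Put $\Sigma=\Gamma\cup(Q\times\Gamma)$ and fix
two distinct letters $\zero,\one\in\Sigma$. The successive
configurations $C_0,C_1,\ldots$ are infinite words over $\Sigma$, and
the head of $C_t$ is on one of the first $t+1$ squares. For
$z,z'\in\Sigma^n$, we write $z\vdash z'$ if $z$ has exactly one letter
in $Q\times\Gamma$ and one move of $\mathcal M$ turns $z$ into $z'$,
the head staying within these $n$ squares.

A \emph{pattern} is a nonempty word over $\Sigma\cup\{\hole\}$. Two
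patterns are \emph{compatible} if they have the same length and agree
wherever neither has the letter~$\hole$. A \emph{completion} of a
pattern is a word over $\Sigma$ compatible with it. In a pattern
\[
  \zero\,a_{0,1}a_{1,1}a_{2,1}\cdots a_{0,n}a_{1,n}a_{2,n},
\]
the word $a_{i,1}\cdots a_{i,n}$ is called \emph{track} $i$, where $i$
is taken modulo~$3$. Such a pattern is a \emph{step of type $i$} if
track $i+2$ is $\hole^n$ and tracks $i$ and $i+1$ are words $z$ and
$z'$ with $z\vdash z'$. We call $z$ its \emph{input} and $z'$ its
\emph{output}. A \emph{block} is a sequence of steps of types $0,1,2$
or of types $0,1,2,2$. A sequence of patterns is \emph{admissible} if
it consists, in this order, of
\begin{enumerate}
\item one or more patterns from $\zero\hole^+$;
\item two patterns from $\hole^+$, which are numbered $-2$ and $-1$;
\item one or more blocks, whose steps are numbered $0,1,2,\ldots$, the
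  input of step $0$ being a prefix of~$C_0$.
\end{enumerate}
No other relation between different steps is required.

We encode patterns over the alphabet $X=\Sigma\cup\{b,\#,\$\}$, where
the last three letters are new. Let $w$ be a word in which each letter
of $\Sigma\cup\{b\}$ occurs exactly once. A \emph{cell} is a word
$t\#$ with $t\in(\Sigma\cup\{b\})^+$. Its \emph{value} is the vector
\[
  (|t|_s-|t|_b)_{s\in\Sigma}\in\mathbb F_p^\Sigma,
\]
where $|t|_s$ counts the occurrences of $s$ in~$t$. We identify each
$s\in\Sigma$ with the corresponding unit vector; in particular,
$\zero$ is not the zero vector. The \emph{symbol} of the cell is
$s\in\Sigma$ if $t\in w^+sw^+$, and is $\hole$ if there is no
such~$s$. A cell with symbol $s\in\Sigma$ has value~$s$, whereas the
symbol $\hole$ does not determine the value.

A \emph{row} is a nonempty product of cells followed by~$\$$. Its
\emph{pattern} is the sequence of the symbols of its cells, and its
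\emph{flag} is the value of its first cell. Let $K$ be the set of
products of rows whose patterns form an admissible sequence, the rows
being numbered as their patterns. Let $L$ be the set of words of $K$
in which row $-2$ has flag $\one$ and row $-1$ has flag~$\zero$.

The language $K$ is first-order definable. Indeed, $w^+sw^+$ is
star-free because the letters of $w$ are distinct, so the symbol of a
cell is definable. In a step, the letters $\hole$ mark every third
cell after the first, so the tracks are identified without counting.
The relation $\vdash$ amounts to uniqueness of the head together with
conditions on boundedly many neighboring cells. Finally, the order of
the five kinds of patterns is prescribed by conditions on the first
and last rows and on boundedly many neighboring rows. It follows that
$L$ is regular and that an automaton for it can be computed
from~$\mathcal M$.

\begin{Thm}
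  \label{t:run}
  If $\mathcal M$ does not halt, then $L$ is not recognized by a
  semigroup from $\pv A\vee\pv{DS}$.
\end{Thm}

\begin{proof}
  Put $e=w^\omega$ and $g_s=ese$ for $s\in\Sigma$. Define
  \[
    [s,s]=g_s\,\#,\qquad
    [\hole,s]=\Bigl(\prod_{t\in\Sigma}g_t^{\omega+\delta_{st}}\Bigr)\#,
  \]
  where the product is taken in a fixed order and $\delta_{st}$ is the
  Kronecker symbol. Replacing $\omega$ by $n!$ shows that $[s,s]$ is a
  limit of cells with symbol $s$, and that $[\hole,s]$ is a limit of
  cells with symbol $\hole$ and value~$s$. Over \pv A, the pseudoword
  $[\hole,s]$ does not depend on~$s$. By~\eqref{eq:DS} we have
  $g_t^\omega\eq{DS}e$, whence $[\hole,s]\eq{DS}[s,s]$.

  For a pattern $r=a_1\cdots a_l$ with completion $y=s_1\cdots s_l$,
  put
  \[
    [r,y]=[a_1,s_1]\cdots[a_l,s_l]\,\$.
  \]
  This pseudoword has content $X$ and is a limit of rows with pattern
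  $r$ and sequence of values~$y$. Its projection over \pv A depends
  only on $r$, and its projection over \pv{DS} depends only on~$y$.

  Let $\alpha:X^+\to T_1$ and $\gamma:X^+\to T_2$ be homomorphisms
  with $T_1\in\pv A$ and $T_2\in\pv{DS}$. It suffices to find
  $u\in\overline L$ and $v\in\overline{K\setminus L}$ with
  $\alpha(u)=\alpha(v)$ and $\gamma(u)=\gamma(v)$.

  Choose a multiple $N$ of $3$ with $N>|T_2|$, and let $n=N+2$. For
  $0\le j\le N+1$, let $z_j$ be the prefix of length $n$ of $C_j$, and
  put $z_{-1}=z_0$. Then $z_j\vdash z_{j+1}$ for $0\le j\le N$. For
  $0\le j<N$, let $r_j$ be the step of type $j$ with input~$z_j$. For
  $0\le j\le N$, let $y_j\in\zero\Sigma^{3n}$ be the word whose tracks
  $j-1,j,j+1$ are $z_{j-1},z_j,z_{j+1}$. Both $y_j$ and $y_{j+1}$ are
  completions of~$r_j$. We may therefore define
  \begin{align*}
    x&=[r_0,y_1][r_1,y_2]\cdots[r_{N-1},y_N],\\
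    x'&=[r_0,y_0][r_1,y_1]\cdots[r_{N-1},y_{N-1}],\\
    d&=[r_{N-1},y_N].
  \end{align*}
  Further, let $o=\zero^{3n+1}$, $o'=\one\zero^{3n}$,
  $\mu=\hole^{3n+1}$, $f=[\zero\hole^{3n},o]$, and
  \[
    h=f^{\omega+1}[\mu,o'][\mu,y_0],\qquad
    h'=f^\omega[\mu,o][\mu,o'].
  \]
  Comparing patterns on the one hand and completions on the other, we
  obtain
  \begin{equation}
    \label{eq:shift}
    h\eq Ah',\qquad x\eq Ax',\qquad hx\eq{DS}h'x'd.
  \end{equation}
  Now put $g=(x^\omega dx^\omega)^\omega$ and
  \[
    u=h\,x\,(gx)^\omega,\qquad
    v=h'\,(x'g)^\omega x'\,d\,(gx)^\omega.
  \]

  Each of $x$, $x'$, $xd$ and $x'd$ is a limit of products of rows
  whose patterns form a sequence of blocks starting with~$r_0$. In the
  last two cases, the final block has types $0,1,2,2$. The same
  therefore holds for $x^\omega d=x^{\omega-1}\cdot xd$, for $g$, and
  for the factors that follow $h$ in $u$ and $h'$ in~$v$. The flags of
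  rows $-2$ and $-1$ are $\one,\zero$ in $h$ and $\zero,\one$ in~$h'$.
  Thus $u\in\overline L$ and $v\in\overline{K\setminus L}$.

  Over \pv A we have $xg=gx=g^2=gdg=g$. Hence \eqref{eq:shift} gives
  \[
    u\eq Ahg\eq Ahgdg\eq Av.
  \]
  Since $x'$ is a product of $N>|T_2|$ pseudowords of content $X$,
  formula~\eqref{eq:loop} gives $\gamma((x'g)^\omega x')=\gamma(x')$.
  By~\eqref{eq:shift} again,
  \[
    \gamma(v)=\gamma\bigl(h'x'd\,(gx)^\omega\bigr)
    =\gamma\bigl(hx\,(gx)^\omega\bigr)=\gamma(u).\qedhere
  \]
\end{proof}

\begin{Thm}
  \label{t:halt}
  If $\mathcal M$ halts, then $L$ is recognized by a semigroup from
  $\pv A\vee(\pv{DS}\cap\overline{\pv{Ab}_p})$.
\end{Thm}

\begin{proof}
  Let $C_m$ be the last configuration and put $k=3m+4$. To
  \emph{truncate} a sequence means to keep its first $k$ terms, or all
  of them if there are fewer. The \emph{profile} of a row is the
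  truncated sequence of the values of its cells.

  For fixed $j$, the existence of row $j$ in a word of $K$, and its
  truncated pattern, are first-order definable. So there is a
  homomorphism $\alpha$ into an aperiodic semigroup that recognizes
  $K$ and has the following property.
  \begin{itemize}
  \item[(a)] Let $u,v\in K$, $\alpha(u)=\alpha(v)$ and $0\le j<k$.
    Then $u$ has a row $j$ if and only if $v$ does, and these rows
    have the same truncated pattern.
  \end{itemize}

  Next, consider the finite automaton over $X$ whose states are the
  quadruples $(\nu,\rho,\beta,N)$ of the following kind: $\nu$ is a
  vector of $\mathbb F_p^\Sigma$; $\rho$ is a list of at most $k$
  vectors; $\beta$ is a list of at most $k$ lists like~$\rho$; and $N$
  is a function from the set of all nonempty lists like $\beta$
  to~$\mathbb F_p$. The letters act as follows.
  \begin{itemize}
  \item A letter $s\in\Sigma$ adds the unit vector $s$ to $\nu$, and
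    $b$ subtracts $(1,\ldots,1)$ from~$\nu$.
  \item The letter $\#$ appends $\nu$ to $\rho$ if $\rho$ has fewer
    than $k$ terms. In any case it then resets $\nu$ to the zero
    vector.
  \item The letter $\$$ appends $\rho$ to $\beta$, dropping the oldest
    term if the length exceeds~$k$. It then adds $1$ to $N(\beta')$
    for every nonempty suffix $\beta'$ of the new $\beta$, empties
    $\rho$, and resets~$\nu$.
  \end{itemize}
  Let $\gamma:X^+\to T$ be the homomorphism onto the transition
  semigroup. Starting with empty lists and with $\nu$ and $N$ equal to
  zero, we read off the following property from the last component.
  \begin{itemize}
  \item[(b)] Let $u,v\in K$ and $\gamma(u)=\gamma(v)$. Then every
    nonempty list of at most $k$ profiles occurs the same number of
    times modulo $p$, on consecutive rows, in $u$ and in~$v$.
  \end{itemize}

  We claim that, for $x\in X^+$ and $e=\gamma(x)^\omega$, the elements
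  $e\gamma(z)e$ with $z\in c(x)^*$ form an elementary Abelian
  $p$-group with identity~$e$. Note that they form a semigroup, and
  that $e$ is the action of arbitrarily high powers of~$x$. There are
  three cases.

  If $\$$ occurs in $x$, then $e$ sets $(\nu,\rho,\beta)$ to a fixed
  triple, because these components are determined once $k+1$ letters
  $\$$ have been read. On states with that triple, $\gamma(z)e$
  restores the triple and adds to $N$ a function $D_z$ that depends
  only on~$z$. For empty $z$ this function is zero, as $e$ is
  idempotent. Thus $e\gamma(z)e$ is $e$ followed by the translation by
  $D_z$, and multiplying such elements adds the translations.

  If $\#$ occurs in $x$ but $\$$ does not, then $\beta$ and $N$ never
  change. After $e$, the list $\rho$ is full and no longer changes,
  and the final value of $\nu$ is determined by~$x$. Hence
  $e\gamma(z)e=e$. If neither letter occurs in $x$, then all the
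  transformations concerned are translations of~$\nu$. This proves the
  claim.

  The claim shows that $T$ satisfies the pseudoidentity
  defining~\pv{DS}. Given a subgroup of $T$, choose a word for each of
  its elements and apply the claim to the product $x$ of these words.
  It follows that the subgroup is in $\pv{Ab}_p$. Thus
  $T\in\pv{DS}\cap\overline{\pv{Ab}_p}$.

  It remains to prove that $(\alpha,\gamma)$ recognizes~$L$. Suppose
  that $u\in L$ and $v\notin L$ have the same image. Then $v\in K$. In
  a word of $K$, only rows $-2$ and $-1$ can have a flag other
  than~$\zero$. In $u$, exactly one row does, and its flag is~$\one$.
  By~(b), each flag occurs in $v$ the same number of times modulo $p$
  as in~$u$. So exactly one of the two rows of $v$ has flag $\one$,
  and then the other must have flag~$\zero$. Since $v\notin L$, the
  row with flag $\one$ is row~$-1$.

  A list of profiles that begins with the flag $\one$ thus occurs at
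  most once in each of $u$ and~$v$. By~(b), if its length is at most
  $k$, it occurs in one word if and only if it occurs in the other.
  Consequently, for $0\le j\le k-3$, the word $u$ has a row $j$ if and
  only if $v$ has a row $j+1$, and these rows have the same profile.
  Since $u$ has a row $0$, this and (a) show inductively that both
  words have rows $0,\ldots,k-2$. Moreover, rows with the same profile
  have compatible truncated patterns, because a symbol other than
  $\hole$ equals the value of its cell. Using (a) once more, we
  conclude that
  \begin{itemize}
  \item[(c)] for $0\le j\le k-3$, steps $j$ and $j+1$ of $u$ have
    compatible truncations.
  \end{itemize}

  Say that $z\in\Sigma^+$ \emph{displays} $C_t$ if its prefix of
  length $\min(|z|,m+1)$ is a prefix of $C_t$ that includes the head.
  The input of step $0$ displays~$C_0$. Suppose that the input of step
  $j$ displays~$C_t$. Since a move applies to this input, we have
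  $t<m$. The head of $C_{t+1}$ is on one of the first $m+1$ squares,
  so the output of step $j$ displays~$C_{t+1}$.

  Now, truncating a step keeps exactly the first $m+1$ letters of each
  track, or the whole track if it is shorter. The input of step $j+1$
  is on the same track as the output of step $j$, unless both steps
  have type $2$, in which case the two inputs are on the same track.
  By~(c), for $j\le k-3$, the input of step $j+1$ displays $C_{t+1}$
  in the first case and $C_t$ in the second. The second case cannot
  occur twice in succession. As $2m\le k-2$, the input of one of the
  steps $0,\ldots,2m$ displays~$C_m$. This contradicts the inequality
  $t<m$ established above.
\end{proof}

\begin{Cor}
  \label{c:interval}
  For every prime $p$, each pseudovariety that lies between
  $\pv A\vee(\pv{DS}\cap\overline{\pv{Ab}_p})$ and $\pv A\vee\pv{DS}$
  is undecidable. In particular, $\pv A\vee\pv{DS}$ is undecidable.
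\end{Cor}

\begin{proof}
  The syntactic semigroup of $L$ can be computed from~$\mathcal M$. By
  Theorems~\ref{t:run} and~\ref{t:halt}, it belongs to such a
  pseudovariety if and only if $\mathcal M$ halts.
\end{proof}

Every nontrivial pseudovariety of groups contains some $\pv{Ab}_p$,
while the trivial one gives the join~\pv A. This yields a complete
answer for the pseudovarieties $\pv{DS}\cap\overline{\pv H}$.

\begin{Cor}
  \label{c:DSH}
  For a pseudovariety of groups \pv H, the join
  $\pv A\vee(\pv{DS}\cap\overline{\pv H})$ is decidable if and only if
  \pv H is trivial.\qed
\end{Cor}

\begin{Cor}
  \label{c:basis}
  The pseudovariety $\pv A\vee\pv{DS}$ has no recursively enumerable
  basis of pseudoidentities written with multiplication and the
  $(\omega-1)$-power.
\end{Cor}

\begin{proof}
  The members of the join can be enumerated as divisors of products.
  Such a basis would allow us to enumerate the nonmembers as well.
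\end{proof}

\section{Decidability of \texorpdfstring{$\pv A\vee\pv{CR}$}{A v CR}}
\label{sec:CR}

Let $X$ now be any finite alphabet and $\varphi:X^+\to S$ a
homomorphism onto a finite semigroup. For pseudowords $u$ and $v$,
write $u\approx v$ if $\varphi(u)=\varphi(v)$ and $u\eq{CR}v$. This is
a closed congruence. We say that a language $D\subseteq X^+$ has
\emph{shape} $h\in\Om XA$ if, for every $u\in D$, there is a
pseudoword $u'\approx u$ with $p_{\pv A}(u')=h$. By compactness, the
same then holds for every $u\in\overline D$. A language with at least
one shape is \emph{alignable}. Singletons are alignable, and so are
products of alignable languages.

\begin{Thm}
  \label{t:align}
  From $\varphi$ one can compute a finite partition of $X^+$ into
  alignable star-free languages.
\end{Thm}

\begin{proof}
  Replacing $\varphi$ by $(\varphi,c)$, we may assume that
  $\varphi(u)$ determines~$c(u)$. By~\eqref{eq:loop}, we then have
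  \begin{equation}
    \label{eq:insert}
    x\approx x(zx)^\omega=(xz)^\omega x
    \qquad\text{if $\varphi(x)=\varphi(z)$ is idempotent.}
  \end{equation}

  We prove a more general statement. Let $Y$ be a finite nonempty
  alphabet and $\sigma$ a substitution that assigns a nonempty
  alignable language $\sigma(y)\subseteq X^+$ to each $y\in Y$. Put
  $P(v)=\varphi(\sigma(v))$ for $v\in Y^+$. We show that, from the
  sets $P(y)$, one can compute a finite partition of $Y^+$ into
  star-free languages $D$ such that $\sigma(D)$ is alignable. The
  theorem is the case $Y=X$, $\sigma(y)=\{y\}$.

  Let $U$ be the subsemigroup $\bigcup_{v\in Y^+}P(v)$ of~$S$. We use
  induction on the pair $(|U|,|Y|)$, ordered lexicographically. The
  decreasing sequence of sets $U^n$ stabilizes at a set $I$, which
  contains all the idempotents of~$U$.

  Suppose first that
  \begin{equation}
    \label{eq:stable}
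    P(y)I=I=IP(y)\qquad\text{for all }y\in Y.
  \end{equation}
  By Ramsey's theorem, we can compute $N$ such that every sequence of
  $N$ elements of $S$ has a nonempty segment with idempotent product.
  Partition $Y^+$ into the singletons of length less than $2N$ and the
  languages $sY^*t$ with $|s|=|t|=N$. We must show that
  $\sigma(sY^*t)$ is alignable.

  Choose a shape $h(y)$ of each $\sigma(y)$ and extend $h$ to a
  homomorphism $Y^+\to\Om XA$. Let $C$ be the closure of its image,
  and let $g$ lie in the minimum ideal of~$C$. That ideal is a
  rectangular band, so $gC^1g=\{g\}$. For $k\in\Om XA$, put
  $\Phi(k)=\varphi(p_{\pv A}^{-1}(k))$. Then
  $\Phi(k)\Phi(k')\subseteq\Phi(kk')$ and $P(v)\subseteq\Phi(h(v))$.
  Write $g=\lim h(v_n)$, where we may assume that $P(v_n)$ is a
  constant set~$R$. Compactness gives $R\subseteq\Phi(g)$. Since
  $gh(v)g=g$ for all $v\in Y^+$, we obtain from~\eqref{eq:stable} that
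  \[
    \Phi(g)\supseteq RUR\supseteq RIR=I.
  \]

  Let $y_1\cdots y_n\in sY^*t$ and $u\in\sigma(y_1\cdots y_n)$. Then
  $u\approx u_1\cdots u_n$ for some pseudowords with
  $\varphi(u_i)\in P(y_i)$ and $p_{\pv A}(u_i)=h(y_i)$. Choose
  $1\le i\le j\le N$ such that $x=u_i\cdots u_j$ has idempotent image.
  This image belongs to
  \[
    I=P(y_{j+1})\cdots P(y_N)\,I
    \subseteq\Phi\bigl(h(y_{j+1})\cdots h(y_N)\,g\bigr).
  \]
  So there is a pseudoword $z$ with $\varphi(z)=\varphi(x)$ and
  $p_{\pv A}(z)=h(y_{j+1})\cdots h(y_N)g$. By~\eqref{eq:insert},
  \[
    u_1\cdots u_N\approx u_1\cdots u_j\,(zx)^\omega\,u_{j+1}\cdots u_N,
  \]
  and the right side projects into $h(s)gC^1$. Dually, the product of
  the last $N$ factors is equivalent to a pseudoword that projects
  into $C^1gh(t)$. Hence $u$ is equivalent to a pseudoword whose
  projection lies in $h(s)gC^1gh(t)=\{h(s)gh(t)\}$. Thus $h(s)gh(t)$
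  is a shape of $\sigma(sY^*t)$.

  Condition~\eqref{eq:stable} holds if $Y=\{y\}$, for then
  $P(y)U^n=U^{n+1}=U^nP(y)$. It also holds if $P(y)U=U=UP(y)$ for
  all~$y$. Up to left-right symmetry, we may therefore assume that
  $|Y|\ge2$ and $P(y)U\subsetneq U$ for some~$y$. Let
  $Y'=Y\setminus\{y\}$. The induction hypothesis gives suitable
  partitions $\mathcal D_1$ of $y^+$ and $\mathcal D_2$ of~$Y'^+$. On
  the alphabet $Z=\mathcal D_1\times\mathcal D_2$, define
  $\sigma'(D_1,D_2)=\sigma(D_1D_2)$. These languages are alignable.
  Their images under $\varphi$ are computable and lie in the proper
  subsemigroup $P(y)U$ of~$U$. So the induction hypothesis also gives
  a suitable partition $\mathcal D_3$ of~$Z^+$.

  Each word of $(y^+Y'^+)^+$ factors uniquely into words of $y^+Y'^+$,
  and thereby determines a word of~$Z^+$. Call this map~$\theta$. For
  $D\in\mathcal D_3$, we have $\sigma(\theta^{-1}(D))=\sigma'(D)$.
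  Moreover, $\theta^{-1}(D)$ is star-free, since the boundaries of the
  factors and the letters of $Z$ that they determine are first-order
  definable. Finally, each word of $Y^+$ has a unique factorization in
  $Y'^*\cdot(y^+Y'^+)^*\cdot y^*$. Classifying each of the three
  factors as empty, or by its class in $\mathcal D_2$,
  $\theta^{-1}(\mathcal D_3)$ and $\mathcal D_1$ respectively, gives
  the required partition.
\end{proof}

\begin{Cor}
  \label{c:transfer}
  Let $\pv V\subseteq\pv{CR}$ be a pseudovariety. A nonempty set
  $P\subseteq S$ is $(\pv A\vee\pv V)$-pointlike if and only if, for
  some class $D$ of the partition in Theorem~\ref{t:align}, the
  languages $D\cap\varphi^{-1}(s)$, $s\in P$, meet over~\pv V. Hence,
  if \pv V has computable pointlike sets, then so does
  $\pv A\vee\pv V$.
\end{Cor}

\begin{proof}
  Pseudowords that are equal over \pv A lie in the closure of the same
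  class $D$, because the classes are star-free. This proves the direct
  implication. Conversely, let $u_s\in\overline D$, $s\in P$, be equal
  over \pv V, with $\varphi(u_s)=s$. Choose $u_s'\approx u_s$
  projecting to a fixed shape of~$D$. Then $\varphi(u_s')=s$, and the
  $u_s'$ are equal over both \pv A and~\pv V.
\end{proof}

To apply this to \pv{CR} itself, we need some notation. For a nonempty
word $u$, let $0(u)$ be its longest prefix with content smaller than
$c(u)$, and let $\bar0(u)$ be the next letter. Define the suffix
$1(u)$ and the preceding letter $\bar1(u)$ dually. If $|c(u)|\ge2$,
the \emph{characteristic sequence} $\chi(u)=(x_1,\ldots,x_n)$ lists,
from left to right, the maximal occurrences of factors with exactly
$|c(u)|-1$ distinct letters. Here $n\ge2$, $x_1=0(u)$ and $x_n=1(u)$.
Consecutive terms have different contents and overlap in the word
$1(x_i)=0(x_{i+1})$. Appending a letter $a$ has the following effect.
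If $a\in c(1(u))$, the last term becomes $1(u)a$. If $a=\bar1(u)$, the
term $1(1(u))a$ is added. If $a\notin c(u)$, then
$\chi(ua)=(u,1(u)a)$; this also holds when $|c(u)|=1$.

Given a finite group $G$ of exponent $m$, define an equivalence
$\sim_G$ on $X^*$ by induction on the content, as in~\cite{KP}.
Equivalent words have the same content. Nonempty powers of one letter
are equivalent if their lengths are congruent modulo~$m$. For larger
contents, $u\sim_Gv$ means that
\[
  0(u)\sim_G0(v),\qquad 1(u)\sim_G1(v),\qquad\hat\chi(u)=\hat\chi(v).
\]
Here $\hat\chi(u)$ is the product of the classes of the terms of
$\chi(u)$, taken in the free group of the variety generated by $G$ on
the set of classes of smaller content. That group is finite, so
$\sim_G$ is computable and has finite index.

The above rules for appending a letter, and their duals, show
inductively that $\sim_G$ is a congruence. They also show that, if
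$|c(u)|\ge2$ and $c(v)\subseteq c(u)$, then
$\hat\chi(u)^{-1}\hat\chi(uv)$ depends only on $v$ and on the class
of~$1(u)$. It follows that $u^{m+1}\sim_Gu$. It also follows that, if
$u_0$ has at least two distinct letters and represents the identity of
a subgroup, then $u\mapsto\hat\chi(u_0)^{-1}\hat\chi(u)$ embeds that
subgroup in the relatively free group. The remaining subgroups are
cyclic, of order dividing~$m$. Therefore
\begin{equation}
  \label{eq:KP}
  X^+/{\sim_G}\ \in\ \pv{CR}\cap\overline{\pv H}
  \qquad\text{whenever }G\in\pv H.
\end{equation}

\begin{Thm}
  \label{t:CR}
  If a pseudovariety of groups \pv H has computable pointlike sets,
  then so does $\pv V=\pv{CR}\cap\overline{\pv H}$.
\end{Thm}

\begin{proof}
  Extend $\varphi$ to $X^*\to S^1$. By induction on the content, we
  define a computable map $\lambda$ on $X^*$ with finite image, and
  pseudowords~$r(u)$, which need not be computable. On the empty word,
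  $\lambda$ and an auxiliary map $\tau$ take a special value, and $r$
  is empty. For nonempty $u$, we set
  \[
    \tau(u)=\bigl(\lambda(u),\varphi(u),\tau(0(u)),\tau(1(u))\bigr).
  \]
  The following properties will hold for nonempty~$u$.
  \begin{enumerate}
  \item[(i)] The value $\lambda(u)$ determines $c(u)$, $\lambda(0(u))$
    and $\lambda(1(u))$. It depends only on the $\sim_G$-class of $u$,
    where $G\in\pv H$ is the product of the groups chosen so far.
  \item[(ii)] The pseudoword $r(u)$ depends only on $\tau(u)$. It has
    the same content and the same image under $\varphi$ as~$u$. It
    begins with $r(0(u))\bar0(u)$ and ends with $\bar1(u)r(1(u))$.
  \item[(iii)] The projection $p_{\pv V}(r(u))$ depends only on
    $\lambda(u)$.
  \end{enumerate}
  By~(i), at each stage the fibers of $\lambda$ are effectively
  regular, and hence so are those of~$\tau$. These properties prove
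  the theorem. Indeed, by (ii) and (iii), the image under $\varphi$ of
  each fiber of $\lambda$ in $X^+$ is \pv V-pointlike. By (i)
  and~\eqref{eq:KP}, every \pv V-pointlike set is contained in one of
  these images.

  For a letter $a$, compute a homomorphism $\eta$ from $a^+$ into a
  group of \pv H that is exact for the languages
  $a^+\cap\varphi^{-1}(s)$, $s\in S$. For $u\in a^+$, put
  $\lambda(u)=(a,\eta(u))$. By exactness, we may choose $r(u)$ in the
  closure of $a^+\cap\varphi^{-1}(\varphi(u))$, as a function of
  $\tau(u)$, so that its projection over \pv H depends only on
  $\eta(u)$. The one-generated members of \pv V are groups of \pv H,
  so (i)--(iii) hold.

  Now let $B\subseteq X$ with $|B|\ge2$. Let $Y$ and $Z$ be the sets
  of values of $\tau$ and $\lambda$ on the words of $B^+$ with exactly
  $|B|-1$ distinct letters, and let $\pi:Y\to Z$ be the projection.
  For $y=\tau(x)\in Y$, let $a(y)$ be the letter of $B$ missing from
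  $x$, and put $r(y)=r(x)$, $r_0(y)=r(0(x))$ and $b(y)=\bar0(x)$.
  By~(ii), we can write $r(y)=r_0(y)q(y)$, where $q(y)$ begins
  with~$b(y)$.

  A \emph{chain} is a word $y_1\cdots y_n\in Y^+$, with $n\ge2$ and
  $y_i=\tau(x_i)$, such that $a(y_i)\ne a(y_{i+1})$ and
  $\tau(1(x_i))=\tau(0(x_{i+1}))$ for $i<n$. Write $a_i=a(y_i)$.
  Comparing contents gives $\bar1(x_i)=a_{i+1}$ and $b(y_{i+1})=a_i$.
  Hence $r(y_i)$ ends with $a_{i+1}r_0(y_{i+1})$. Put
  \[
    R_i=r(y_1)q(y_2)\cdots q(y_i),\qquad R(y_1\cdots y_n)=R_n.
  \]
  By induction on $i$, there are possibly empty pseudowords $w_i$ such
  that
  \begin{equation}
    \label{eq:glue}
    R_i=w_i\,a_{i+1}r_0(y_{i+1}),\qquad
    R_{i+1}=w_i\,a_{i+1}r(y_{i+1}).
  \end{equation}
  In particular, $R_n$ begins with $r(y_1)a_1$ and ends with
  $a_nr(y_n)$.

  The elements $\varphi(r_0(y))$ and $\varphi(r(y))$ can be read
  from~$y$. So we can compute $m(y)\in S^1$ with
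  $\varphi(r_0(y))m(y)=\varphi(r(y))$. By~\eqref{eq:glue},
  \[
    \varphi(R_n)=\varphi(r(y_1))\,m(y_2)\cdots m(y_n).
  \]
  Therefore, for $d=(s,y,y')\in S\times Y\times Y$, the set $K_d$ of
  chains that begin with $y$, end with $y'$, and satisfy
  $\varphi(R_n)=s$ is effectively regular. If $c(u)=B$ and
  $\chi(u)=(x_1,\ldots,x_n)$, then the same calculation applies to the
  overlapping factors $x_i$ of~$u$. It shows that
  $\tau(x_1)\cdots\tau(x_n)$ belongs to $K_d$ for
  $d=(\varphi(u),\tau(0(u)),\tau(1(u)))$.

  Compute a homomorphism $\eta$ from $Z^+$ into a group of \pv H that
  is exact for the languages $\pi(K_d)$. Whenever
  $g\in\eta(\pi(K_d))$, choose $v_{g,d}\in\overline{K_d}$ in such a
  way that the projection of $\pi(v_{g,d})$ over \pv H depends only
  on~$g$. The map $R$ extends continuously to $\overline{K_d}$, since
  $R(v)=r_0(y)q(v)$ when $q$ is extended to a homomorphism. For $u$
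  and $d$ as above, put $g=\eta(\lambda(x_1)\cdots\lambda(x_n))$ and
  \[
    \lambda(u)=\bigl(B,\lambda(0(u)),\lambda(1(u)),g\bigr),\qquad
    r(u)=R(v_{g,d}).
  \]
  Property (i) is immediate, and (ii) follows by continuity from the
  properties of $R$ on chains.

  To prove (iii), let $\psi:X^+\to T$ with $T\in\pv V$. Fix an
  idempotent $e$ of the completely simple semigroup~$J_B$. For a
  pseudoword $w$ over $B$, let $[w]=e\psi(w)e$, an element of the
  group $eJ_Be\in\pv H$. Every $k\in J_B$ satisfies
  $k=k(eke)^{-1}k$. Hence, for $c(w)=B$ and possibly empty $w',w''$
  over $B$,
  \[
    [w'ww'']=[w'w]\,[w]^{-1}\,[ww''].
  \]
  Put $f(y)=[a(y)r_0(y)b(y)]^{-1}[a(y)r(y)a(y)]$. Applying the last
  formula to~\eqref{eq:glue}, with $w=a_{i+1}r_0(y_{i+1})a_i$, we get
  $[R_{i+1}a_{i+1}]=[R_ia_i]f(y_{i+1})$. One more application, with
  $w=a_nr(y_n)$, gives
  \[
    [R_n]=[r(y_1)a_1]f(y_1)^{-1}\cdot f(y_1)\cdots f(y_n)\cdot
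    [a_nr(y_n)a_n]^{-1}[a_nr(y_n)].
  \]
  By (i) and (iii) for smaller contents, $a(y)$, $\psi(r(y))$ and
  $f(y)$ depend only on~$\pi(y)$. So the outer factors depend only on
  $\pi(y_1)$ and $\pi(y_n)$, and the middle one is the image of
  $\pi(y_1\cdots y_n)$ under a homomorphism into a group of~\pv H. By
  continuity and the choice of $v_{g,d}$, the element $[r(u)]$ depends
  only on $\lambda(u)$. The same is true of the $\mathcal R$-class and
  the $\mathcal L$-class of $\psi(r(u))$ in $J_B$, which are those of
  $\psi(r(0(u))\bar0(u))$ and $\psi(\bar1(u)r(1(u)))$. An element $k$
  of $J_B$ is determined by these two classes and by~$eke$. This
  proves~(iii).
\end{proof}

\begin{Cor}
  \label{c:CRH}
  If a pseudovariety of groups \pv H has computable pointlike sets,
  then $\pv A\vee\pv H$ and $\pv A\vee(\pv{CR}\cap\overline{\pv H})$
  have computable pointlike sets, and hence are decidable.\qed
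\end{Cor}

The hypothesis cannot be weakened to decidability of \pv H, in view of
the example of Auinger and Steinberg~\cite{AS}. It holds for the
Abelian groups~\cite{Del} and for the $p$-groups~\cite{St01}. For
these, as for all groups, Corollaries~\ref{c:DSH} and~\ref{c:CRH} give
opposite answers for $\pv{DS}\cap\overline{\pv H}$ and
$\pv{CR}\cap\overline{\pv H}$. The case of all groups rests on Ash's
computation of the \pv G-pointlike sets~\cite{Ash}.

\begin{Cor}
  \label{c:CR}
  The pseudovariety $\pv A\vee\pv{CR}$ has computable pointlike sets
  and decidable membership.\qed
\end{Cor}

\begin{thebibliography}{99}

\bibitem{ABR}
D.~Albert, R.~Baldinger, and J.~Rhodes, \emph{Undecidability of the
  identity problem for finite semigroups}, J. Symbolic Logic
\textbf{57} (1992), 179--192.

\bibitem{Alm95}
J.~Almeida, \emph{Finite semigroups and universal algebra}, World
Scientific, Singapore, 1995.

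\bibitem{Alm99}
J.~Almeida, \emph{Some algorithmic problems for pseudovarieties},
Publ. Math. Debrecen \textbf{54 Suppl.} (1999), 531--552.

\bibitem{AAZ}
J.~Almeida, A.~Azevedo, and M.~Zeitoun, \emph{Pseudovariety joins
  involving $\mathcal J$-trivial semigroups and completely regular
  semigroups}, Int. J. Algebra Comput. \textbf{9} (1999), 99--112.

\bibitem{ACZ05}
J.~Almeida, J.~C. Costa, and M.~Zeitoun, \emph{Tameness of
  pseudovariety joins involving R}, Monatsh. Math. \textbf{146}
(2005), 89--111.

\bibitem{ACZ17}
J.~Almeida, J.~C. Costa, and M.~Zeitoun, \emph{Reducibility of
  pointlike problems}, Semigroup Forum \textbf{94} (2017), 325--335.

\bibitem{AT}
J.~Almeida and P.~G. Trotter, \emph{The pseudoidentity problem and
  reducibility for completely regular semigroups}, Bull. Austral.
Math. Soc. \textbf{63} (2001), 407--433.

\bibitem{Ash}
C.~J. Ash, \emph{Inevitable graphs: a proof of the type II conjecture
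  and some related decision procedures}, Int. J. Algebra Comput.
\textbf{1} (1991), 127--146.

\bibitem{AS}
K.~Auinger and B.~Steinberg, \emph{On the extension problem for
  partial permutations}, Proc. Amer. Math. Soc. \textbf{131} (2003),
2693--2703.

\bibitem{Del}
M.~Delgado, \emph{Abelian pointlikes of a monoid}, Semigroup Forum
\textbf{56} (1998), 339--361.

\bibitem{FGG}
J.~Fountain, G.~M.~S. Gomes, and V.~Gould, \emph{Membership of
  $A\vee G$ for classes of finite weakly abundant semigroups}, Period.
Math. Hungar. \textbf{59} (2009), 9--36.

\bibitem{vGS}
S.~J. van Gool and B.~Steinberg, \emph{Merge decompositions, two-sided
  Krohn--Rhodes, and aperiodic pointlikes}, Canad. Math. Bull.
\textbf{62} (2019), 199--208.

\bibitem{Hen}
K.~Henckell, \emph{Pointlike sets: the finest aperiodic cover of a
  finite semigroup}, J. Pure Appl. Algebra \textbf{55} (1988),
85--126.

\bibitem{KP}
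J.~Ka\v dourek and L.~Pol\'ak, \emph{On the word problem for free
  completely regular semigroups}, Semigroup Forum \textbf{34} (1986),
127--138.

\bibitem{MP}
R.~McNaughton and S.~Papert, \emph{Counter-free automata}, MIT Press,
1971.

\bibitem{PZ}
T.~Place and M.~Zeitoun, \emph{Separating regular languages with
  first-order logic}, Log. Methods Comput. Sci. \textbf{12} (2016),
no.~1.

\bibitem{RS}
J.~Rhodes and B.~Steinberg, \emph{The $q$-theory of finite
  semigroups}, Springer, 2009.

\bibitem{Sch}
M.-P. Sch\"utzenberger, \emph{On finite monoids having only trivial
  subgroups}, Inform. and Control \textbf{8} (1965), 190--194.

\bibitem{St98}
B.~Steinberg, \emph{On pointlike sets and joins of pseudovarieties},
Int. J. Algebra Comput. \textbf{8} (1998), 203--231.

\bibitem{St01}
B.~Steinberg, \emph{Inevitable graphs and profinite topologies: some
  solutions to algorithmic problems in monoid and automata theory,
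  stemming from group theory}, Int. J. Algebra Comput. \textbf{11}
(2001), 25--71.

\bibitem{Vol}
M.~V. Volkov, \emph{On a class of semigroup pseudovarieties without
  finite pseudoidentity basis}, Int. J. Algebra Comput. \textbf{5}
(1995), 127--135.

\end{thebibliography}

\end{document}
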